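\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VR}[2]{\operatorname{Rips}_{#1}(#2)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cl}{Cl}

\title{Balls, Lenses, and Explicit Collapses\\ of Vietoris--Rips Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Roll proved that a single discrete gradient collapses the
Vietoris--Rips filtration of a finite $\delta$-hyperbolic $\nu$-geodesic metric
space at all scales from $4\delta+2\nu$ upward, and that the apparent pairs
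gradient collapses the Vietoris--Rips complexes of a tree metric to subforests.
We give short proofs of both theorems, with the same hypotheses and constants.
In each case we name the vertex that has to be added to or removed from a
simplex to obtain its partner. For hyperbolic spaces it is the first point of a
ball of fixed radius, and for trees it is the first or second point of an
intersection of two balls. No induction over scales, gluing of gradients, or
auxiliary gradient is needed.
\end{abstract}

\section{Introduction}

The simplices of the \emph{Vietoris--Rips complex} $\VR{t}{X}$ of a metric space
$(X,d)$ are the nonempty finite subsets of $X$ whose diameter does not exceed
the scale $t$. Geometric group theory typically works with one large scale,
while topological data analysis studies the filtration formed by all of them.
The classical result about large scales is Rips' Contractibility Lemma
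\cite{Gromov}, according to which $\VR{t}{X}$ is contractible if $X$ is geodesic
and $\delta$-hyperbolic, $t>0$, and $t\geq4\delta$. Here \emph{$\delta$-hyperbolic},
for $\delta\geq 0$, means that all $w,x,y,z\in X$ satisfy the four-point condition
\begin{equation}\label{eq:four-point}
 d(y,z)+d(x,w)\leq\max\{d(y,x)+d(z,w),\ d(y,w)+d(z,x)\}+2\delta .
\end{equation}
Bauer and Roll \cite{BR} carried this lemma over to finite spaces by relaxing
the existence of geodesics as follows.

\begin{definition}
Let $\nu\geq0$. We call $X$ \emph{$\nu$-geodesic} if, whenever $x,y\in X$ and
$0\leq s\leq d(x,y)$, some $w\in X$ satisfies $d(x,w)\leq s+\nu$ and
$d(y,w)\leq d(x,y)-s+\nu$.
\end{definition}

The first of their two main theorems provides collapses that respect the
filtration.

\begin{theorem}[Bauer and Roll \cite{BR}]\label{thm:hyperbolic}
If a finite nonempty metric space $X$ is $\delta$-hyperbolic and $\nu$-geodesic,
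then one discrete gradient induces the collapses
\[\VR{u}{X}\searrow\VR{t}{X}\searrow\{*\}\]
simultaneously for all $u>t\geq4\delta+2\nu$.
\end{theorem}

The second concerns a finite tree $T=(V,E)$ with positive edge lengths, where
$V$ carries the path length metric. A total order on $V$ is \emph{compatible} if
$T$ can be rooted so that every vertex precedes its children. We write $T_t$ for
the forest that consists of all vertices and of the edges of length at most $t$.
In this setting the collapses come from the \emph{apparent pairs}, which the
software Ripser \cite{Ripser} recognizes without any matrix reduction.

\begin{theorem}[Bauer and Roll \cite{BR}]\label{thm:tree}
Give the vertex set $V$ of a finite positively weighted tree $T$ a compatible
order. If $u>t>0$ and no edge of $T$ has its length in $(t,u]$, then the
apparent pairs gradient of the lexicographically refined Vietoris--Rips
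filtration induces the collapses
\[\VR{u}{V}\searrow\VR{t}{V}\searrow T_t .\]
Moreover, the filtration has no persistent homology in positive degrees.
\end{theorem}

Our contribution is a simpler proof of each theorem. The original proof of
Theorem~\ref{thm:hyperbolic} \cite[Section~3]{BR} first collapses the complex at
the threshold scale. It then treats each larger distance value by another
induction over the vertices, which needs a cone point chosen according to the
scale and a strict form of the distance estimate. Finally, it glues the
resulting gradients. We choose one cone point $\pi(x)$ for each vertex $x$,
independently of the scale, and pair a simplex $\sigma$ by adding or removing
$\pi(\max\sigma)$. This rule has an explicit Morse function, and one inequality
shows that it respects every scale $t\geq4\delta+2\nu$.

The original proof of Theorem~\ref{thm:tree} \cite[Section~4]{BR} analyzes the
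maximal simplices at each scale, constructs a \emph{canonical} gradient, coarsens
it to a \emph{perturbed} gradient, and shows by a case analysis of paths that
apparent pairs refine the latter. We bypass both gradients and write down the
apparent partner of each simplex directly.

Several ingredients are known, and we reprove them in the form we need. Moving a
farthest vertex toward a base point is Rips' idea, and the four-point estimate
in Lemma~\ref{lem:anchor} is the one used in \cite{BR}. For hyperbolic graphs,
such an estimate yields dismantling orders that are valid for a whole range of
parameters; see \cite[Section~2]{CCPP}, where it is traced to \cite{CE,CCNV}.
Chepoi and Osajda \cite{CO} use one order to dismantle all Vietoris--Rips
complexes of a weakly systolic complex. Turning dominated vertices into gradient
pairs is standard for strong collapses \cite{BM,Fernandez}. For trees,
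Lemma~\ref{lem:lens} is a version of a lemma in \cite{BR}, and the two cases in
Lemma~\ref{lem:partner} correspond to the first two of the three types of
apparent pairs listed by Bauer, Matuszewski, and Vejdemo-Johansson \cite{BMV}.
The vanishing of homology for tree metrics goes back to \cite{CCR}. Approaches
through injective hulls \cite{LMO} or Bestvina--Brady Morse theory \cite{HZ}
address homotopy types, rather than the gradients required here.

\section{Preliminaries}

For a finite metric space $X$, let $\Cl(X)$ be the simplicial complex of all
nonempty subsets of $X$, and let $D_r(x)=\{y\in X\mid d(x,y)\leq r\}$. If
$\tau$ arises from the simplex $\sigma$ by adding one vertex, then $\sigma$ is a
\emph{facet} of $\tau$ and $\tau$ is a \emph{cofacet} of $\sigma$.

\subsection{Discrete gradients and collapses}

Let $K$ be a finite simplicial complex, and let $W$ be a collection of disjoint
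pairs $(\sigma,\tau)$ in $K$, with $\sigma$ a facet of $\tau$. We call $W$ a
\emph{discrete gradient} if it has a \emph{discrete Morse function}, that is, a
function $f\colon K\to\mathbb R$ such that
\[
 \sigma\subsetneq\tau\quad\text{implies}\quad f(\sigma)\leq f(\tau),
 \text{ with equality exactly when }(\sigma,\tau)\in W .
\]
The definition in \cite{BR} also admits larger intervals of the face poset in
place of pairs, so our gradients are gradients in that sense as well.

Removing a simplex together with the only other simplex containing it is an
\emph{elementary collapse}, and $M\searrow L$ means that a sequence of these
leads from $M$ to $L$. For subcomplexes $L\subseteq M\subseteq K$, we say that
$W$ \emph{induces} the collapse $M\searrow L$ if $M\setminus L$ is a union of
pairs of $W$. The following fact justifies the terminology.

\begin{proposition}[Forman \cite{Forman}]\label{prop:collapse}
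If $M\setminus L$ is a union of pairs of a discrete gradient, then these pairs
can be removed one at a time by elementary collapses.
\end{proposition}

\begin{proof}
Take a pair $(\sigma,\tau)$ in $M\setminus L$ on which the Morse function $f$ is
largest. A simplex of $M$ that properly contains $\sigma$ lies outside $L$, so
its value is at most $f(\sigma)$, and hence it is $\tau$. Remove the pair and
repeat.
\end{proof}

\subsection{Apparent pairs and lenses}

Suppose that $X$ is totally ordered. The \emph{lexicographically refined
Vietoris--Rips filtration} sorts $\Cl(X)$ by diameter, breaks ties by dimension,
and breaks the remaining ties by comparing the increasing lists of vertices
lexicographically. A pair $(\sigma,\tau)$ is \emph{apparent} if $\tau$ is the
first cofacet of $\sigma$ and $\sigma$ is the last facet of $\tau$. It has
\emph{zero persistence} if $\diam\sigma=\diam\tau$. The apparent pairs form a
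discrete gradient \cite[Lemma~3.5]{Ripser}, the \emph{apparent pairs gradient}.
To recognize them, we use the \emph{lens} of a simplex,
\[\Lambda(\sigma)=\{v\in X\mid\diam(\sigma\cup\{v\})=\diam\sigma\}\supseteq\sigma .\]

\begin{lemma}\label{lem:criterion}
Let $\sigma=\tau\setminus\{z\}$ be a facet of $\tau$ with
$\diam\sigma=\diam\tau$. Then $(\sigma,\tau)$ is an apparent pair if and only if
\begin{enumerate}
\item[\textup{(i)}] $z$ is the first vertex of $\Lambda(\sigma)\setminus\sigma$, and
\item[\textup{(ii)}] removing any vertex $v<z$ of $\tau$ lowers the diameter of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first cofacet of $\sigma$ and the last facet of $\tau$ both have diameter
$\diam\sigma$. In the lexicographic order, the cofacets $\sigma\cup\{v\}$
increase with $v$ and the facets $\tau\setminus\{v\}$ decrease with $v$. So (i)
says that $\tau$ is the first cofacet of $\sigma$, and (ii) says that $\sigma$
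is the last facet of $\tau$.
\end{proof}

\section{Filtered collapsibility from the first point of a ball}

Let $X$ be as in Theorem~\ref{thm:hyperbolic}, and put $\rho=2\delta+2\nu$ and
$\theta=4\delta+2\nu$. Fix $p\in X$, and order the points as
$p=x_1<\dots<x_n$ so that the height $h(x)=d(x,p)$ is nondecreasing. The
\emph{anchor} of a point $x$ is the first point of the ball of radius $\rho$
around it,
\[\pi(x)=\min D_\rho(x).\]

\begin{lemma}\label{lem:anchor}
If $x\neq p$, then $\pi(x)<x$, and every $y\leq x$ satisfies
\[d(y,\pi(x))\leq\max\{d(y,x),\theta\}.\]
\end{lemma}

\begin{proof}
Write $z=\pi(x)$. If $h(x)\leq\rho$, then $z=p<x$ and
$d(y,z)=h(y)\leq h(x)\leq\theta$.

Otherwise, use finiteness to choose $\epsilon>0$ with
$D_{\rho+\epsilon}(x)=D_\rho(x)$. Then $h(x)>\rho+\epsilon$, so we may apply the
$\nu$-geodesic property to $x$ and $p$ with $s=2\delta+\nu+\epsilon$. It gives a
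point $w\in D_{\rho+\epsilon}(x)=D_\rho(x)$ with
$h(w)\leq h(x)-2\delta-\epsilon$. Since $z\leq w$, we obtain
$h(z)<h(x)-2\delta$, and in particular $z<x$. Now \eqref{eq:four-point},
together with $h(y)\leq h(x)$ and $d(z,x)\leq\rho=\theta-2\delta$, gives
\[
 d(y,z)+h(x)\leq\max\{d(y,x)+h(z),\ h(y)+d(z,x)\}+2\delta
 \leq\max\{d(y,x),\theta\}+h(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
For a simplex $\sigma\neq\{p\}$ with last vertex $x$, set
\[\sigma^-=\sigma\setminus\{\pi(x)\},\qquad\sigma^+=\sigma\cup\{\pi(x)\}.\]
As $\pi(x)<x$, both simplices again have last vertex $x$, and so both give rise
to the same pair $(\sigma^-,\sigma^+)$. These pairs therefore form a partition
$W$ of the simplices of $\Cl(X)$ other than $\{p\}$.

Put $\{p\}^+=\{p\}$. We claim that
\[f(\sigma)=\sum_{x_i\in\sigma^+}2^i\]
is a discrete Morse function for $W$. Let $\sigma\subsetneq\tau$. If
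$\max\sigma<\max\tau=x_k$, then $(\sigma,\tau)\notin W$ and
$f(\sigma)<2^k\leq f(\tau)$. If $\max\sigma=\max\tau$, then
$\sigma^+\subseteq\tau^+$. Hence $f(\sigma)\leq f(\tau)$, with equality exactly
when $\sigma^+=\tau^+$, that is, when $(\sigma,\tau)\in W$. So $W$ is a discrete
gradient.

Finally, Lemma~\ref{lem:anchor}, applied to the vertices $y$ of $\sigma^-$,
shows that
\[\diam\sigma^-\leq\diam\sigma^+\leq\max\{\diam\sigma^-,\theta\}.\]
Thus for every $t\geq\theta$, each pair of $W$ lies entirely inside or entirely
outside $\VR{t}{X}$. For $u>t\geq\theta$, both $\VR{u}{X}\setminus\VR{t}{X}$ and
$\VR{t}{X}\setminus\{\{p\}\}$ are therefore unions of pairs of $W$, and
Proposition~\ref{prop:collapse} gives the collapses.
\end{proof}

\section{Apparent pairs of trees from the first points of a lens}

Let $T=(V,E)$ be as in Theorem~\ref{thm:tree}, rooted so that every vertex
precedes its children. We regard $T$ as a subcomplex of $\Cl(V)$, and we count
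each vertex among its own descendants. Tree metrics satisfy
\eqref{eq:four-point} with $\delta=0$ \cite{Buneman}. As a result, the lens of a
simplex can be read off from any one of its longest edges.

\begin{lemma}\label{lem:lens}
If $x,y\in\sigma$ and $d(x,y)=\diam\sigma=r$, then
$\Lambda(\sigma)=D_r(x)\cap D_r(y)$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Conversely, for $v\in D_r(x)\cap D_r(y)$ and
$w\in\sigma$, the four-point condition gives
$d(v,w)+r\leq\max\{d(v,x)+d(w,y),\ d(v,y)+d(w,x)\}\leq2r$, so $d(v,w)\leq r$.
\end{proof}

\begin{lemma}\label{lem:partner}
The zero persistence apparent pairs partition $\Cl(V)\setminus T$.
\end{lemma}

\begin{proof}
No simplex of $T$ has the same diameter as one of its facets or cofacets.
Indeed, only vertices have diameter zero, and given an edge of $T$ and a third
vertex, the path from that vertex to one of the endpoints traverses the whole
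edge. Since apparent pairs are disjoint, it remains to place each
$\sigma\notin T$ in one of zero persistence.

Let $r=\diam\sigma>0$, $\Lambda=\Lambda(\sigma)$, and $a=\min\Lambda$. We will
choose $z\in\Lambda$ such that $\sigma^-=\sigma\setminus\{z\}$ still has diameter
$r$. Then $\sigma^+=\sigma\cup\{z\}\subseteq\Lambda$ has diameter $r$ as well,
and Lemma~\ref{lem:lens}, applied to a longest edge of $\sigma^-$, gives
$\Lambda(\sigma^-)=\Lambda$. In each of the following two cases we check
conditions (i) and (ii) of Lemma~\ref{lem:criterion} for $(\sigma^-,\sigma^+)$.

\smallskip
\emph{Case 1: $\diam(\sigma\setminus\{a\})=r$.} Take $z=a$. Both conditions hold
because no vertex of $\Lambda$ precedes $a$.

\smallskip
\emph{Case 2: $\diam(\sigma\setminus\{a\})<r$.} Then $a\in\sigma$, and
$d(a,y)=r$ for some $y\in\sigma$. Take $z$ to be the neighbor of $a$ on the path
to $y$. We have $z\in D_r(a)\cap D_r(y)=\Lambda$, so $z>a$. Hence $z$ is a child
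of $a$, and $y$ is a descendant of $z$. Every $v\in\Lambda\setminus\{a\}$ is a
descendant of $z$ too, since otherwise the path from $v$ to $y$ would pass
through $a$ and be longer than $r$. Consequently $z=\min(\Lambda\setminus\{a\})$,
and
\begin{equation}\label{eq:inside}
 d(z,v)=d(a,v)-d(a,z)\leq r-d(a,z)<r
 \qquad\text{for all }v\in\Lambda\setminus\{a\}.
\end{equation}
If $z=y$, then $d(a,z)=r$, so \eqref{eq:inside} forces $\Lambda=\{a,z\}$ and
$\sigma$ is an edge of $T$, contrary to assumption. Thus $\sigma^-$ contains
both $a$ and $y$, and has diameter $r$. The only vertex of $\Lambda$ preceding
$z$ is $a$. It belongs to $\sigma^-$, which gives (i). By \eqref{eq:inside} and
the assumption of this case, $\diam(\sigma^+\setminus\{a\})<r$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For any $u>t>0$, the sets
\[\VR{t}{V}\setminus T_t\qquad\text{and}\qquad
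\VR{u}{V}\setminus(\VR{t}{V}\cup T_u)\]
consist of the simplices outside $T$ with diameter in $(0,t]$ and in $(t,u]$,
respectively. By Lemma~\ref{lem:partner}, both are unions of apparent pairs. So
the apparent pairs gradient induces the collapses $\VR{t}{V}\searrow T_t$ and
$\VR{u}{V}\searrow\VR{t}{V}\cup T_u$. If no edge of $T$ has its length in
$(t,u]$, then $T_u=T_t\subseteq\VR{t}{V}$, and these are the collapses claimed.
The first one holds for every $t>0$, so every complex in the filtration has the
homology of a forest, which vanishes in positive degrees.
\end{proof}

\begin{example}
Let $T$ be a star with unit edges on the vertices $1<2<3<4$, and write simplices
as words. Every simplex of diameter $2$ has lens $V$. If the center is $2$, then
the order is compatible, with root $1$. Case~1 gives the pairs $(34,134)$ and
$(234,1234)$, and Case~2 gives $(13,123)$ and $(14,124)$. If the center is $4$,
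then the order is not compatible. The edge $12$ is not the first cofacet of any
vertex, and its own first cofacet $123$ has last facet $23$. Thus $12$ lies in
no apparent pair, and the hypothesis on the order, which we used only in Case~2,
cannot be omitted.
\end{example}

\end{document}
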